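\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\CM}{\mathbb C}
\newcommand{\FM}{\mathbb F}
\newcommand{\PM}{\mathbb P}
\newcommand{\QM}{\mathbb Q}
\newcommand{\ZM}{\mathbb Z}
\newcommand{\ZC}{\mathcal Z}
\newcommand{\Tb}{\mathbf T}
\newcommand{\Xt}{\tilde X}
\newcommand{\At}{\tilde A}
\newcommand{\Dt}{\tilde D}
\newcommand{\Et}{\tilde E}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\MW}{MW}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\disc}{disc}
\renewcommand{\arraystretch}{1.3}

\title[Discriminants and K3 surfaces]{Discriminants and K3 surfaces:\\
the groups $G_{29}$, $G_{30}$ and $G_{31}$ by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
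Bonnaf\'e and Sarti described elliptic fibrations, Picard numbers and
transcendental lattices of K3 surfaces attached to the reflection groups
$G_{29}$, $G_{30}$ and $G_{31}$, with the help of a computer. We prove their
three main theorems by hand, by following the collisions of the roots of a
quartic or cubic polynomial.
\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be one of the complex reflection groups $G_{29}$, $G_{30}$, $G_{31}$,
let $W'$ be its derived group, and let $f$ be a fundamental invariant of degree
$4$, $12$, $20$ respectively. If the surface $\ZC(f)\subset\PM^3$ has at worst
ADE singularities, then the minimal resolution of $\ZC(f)/W'$ is a K3
surface~\cite{BaS,BS1}. Bonnaf\'e and Sarti study these surfaces in~\cite{BS2}.
They locate the quotient singularities with Springer theory, follow the
exceptional curves through the resolution, and use {\sc Magma} for equations,
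stabilizers, overlattices and Weil polynomials.

We give shorter proofs of the three theorems in the introduction of~\cite{BS2}.
The fibrations are theirs, but we work only with function fields, in three steps.
\begin{itemize}
\item[(a)] The quotient is a double cover branched along the discriminant of
$W$. We describe the roots of this discriminant and never expand it.
\item[(b)] The orders of contact of the roots give the singular fibers.
\item[(c)] For $G_{29}$ and $G_{30}$, the height of one obvious section gives
the transcendental lattice. For $G_{31}$, Hasse invariants bound the Picard
number.
\end{itemize}

Section~\ref{sec:prelim} collects the common tools. Section~\ref{sec:29} treats
$X^{29}=X_{\rm Mu}/G_{29}'$, where $X_{\rm Mu}$ is Mukai's invariant quartic.
We write $(a\ b\ c)$ for the lattice with Gram matrix
$\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$.

\begin{theorem}\label{th29}
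The minimal resolution $\Xt^{29}$ is a K3 surface of Picard number $20$. It has
an elliptic fibration with singular fibers $\Et_6+\Dt_6+2\At_2+\At_1$, and its
transcendental lattice is $(6\ 0\ 60)$.
\end{theorem}

Unlike~\cite{BS2}, we need neither the singularities of $X^{29}$ nor the
transcendental lattice of $X_{\rm Mu}$.

Section~\ref{sec:30} treats $X^{30}_\lambda=\ZC(f_2+\lambda f_1^6)/G_{30}'$,
where $f_1,f_2$ are fundamental invariants of degrees $2,12$. The Picard numbers
and lattices below are due to Barth and Sarti~\cite{BaS,Sa2}. They are quoted
in~\cite{BS2}, and we prove them again.

\begin{theorem}\label{th30}
The surface $X^{30}_\lambda$ has an equation $j^2=r_\lambda(y_1,y_3,y_4)$ of
degree $12$ in $\PM(1,2,3,6)$. For generic $\lambda$, and for the four singular
dodecics of the pencil, $\Xt^{30}_\lambda$ has an elliptic fibration and
invariants as follows.
\[
\begin{array}{c|c|c|c}
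\text{dodecic}&\text{singular fibers}&\rho&\text{transcendental lattice}\\ \hline
\text{generic}&\Dt_5+\At_4+2\At_2+3\At_1&19&(4\ 2\ 34)\oplus(-30)\\
60\text{ nodes}&\Et_8+\Dt_5+\At_2+2\At_1&20&(4\ 2\ 34)\\
300\text{ nodes}&\Et_6+\Dt_5+\At_4+2\At_1&20&(12\ 6\ 58)\\
360\text{ nodes}&\Dt_7+\Dt_5+2\At_2+\At_1&20&(6\ 0\ 132)\\
600\text{ nodes}&2\Dt_5+\At_4+\At_2+\At_1&20&(6\ 0\ 220)
\end{array}
\]
\end{theorem}

Section~\ref{sec:31} treats $X^{31}_\lambda=\ZC(f_3+\lambda f_1f_2)/G_{31}'$ for
$\lambda\ne0$, where $f_1,f_2,f_3$ have degrees $8,12,20$ and are normalized as
in~\cite{BS2}.

\begin{theorem}\label{th31}
The surface $X^{31}_\lambda$ has an equation $j^2=q_\lambda(y_1,y_2,y_4)$ of
degree $10$ in $\PM(2,1,2,5)$, and $\Xt^{31}_\lambda$ has an elliptic fibration
and Picard number as follows. The last five values of $\lambda$ are those for
which the icosic is singular.
\[
\begin{array}{c|c|c|c}
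\lambda&\nu=6/\lambda-6&\text{singular fibers}&\rho\\ \hline
\text{generic}&&\Dt_7+3\At_2+3\At_1&18\\
-8/17&-75/4&\Dt_7+\At_4+2\At_2+2\At_1&19\\
-8/25&-99/4&\Dt_7+\Dt_5+2\At_2+\At_1&19\\
-81/175&-512/27&\Et_6+\Dt_7+\At_2+2\At_1&19\\
1&0&\Dt_7+\At_5+\At_2+3\At_1&19\\
-1/3&-24&\Dt_9+3\At_2+2\At_1&19\\
-1/2&-18&\Dt_7+\Dt_5+2\At_2+\At_1&19
\end{array}
\]
\end{theorem}

No result of~\cite{BS2} is used. Like that paper, we take two facts about the
pencils from earlier work. The first is the K3 property recalled above. Since
birational K3 surfaces are isomorphic, it allows us to work with any birational
model. The second is the count of singular members~\cite{Sa1,Bo}, which was
obtained with a computer. It enters only in \S\ref{sub:dodecics} and
\S\ref{sub:icosics}, to match those members with our special values.

Several ideas are borrowed. The quartics of Lemma~\ref{lem:maschke} and their
relation go back to Maschke~\cite{Ma}; see~\cite[\S3]{HHK} for a recent account.
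Lemma~\ref{lem:h4} is a form of Shcherbak's parametrization of the discriminant
of $H_4$~\cite{Shc}. Factorizations such as \eqref{eq:D29} and \eqref{eq:D30}
are familiar from the Lyashko--Looijenga morphism~\cite{Ri}. Comparing
reductions at two primes is van Luijk's method~\cite{vL}, also used
in~\cite{BS2}.

\medskip
\noindent{\bf Notation.} We put $V=\CM^4$ and $i=\sqrt{-1}$. A tilde on a surface
denotes its minimal resolution, $\rho$ is the geometric Picard number, and $\Tb$
is the transcendental lattice. A fiber $\At_{n-1}$ is always of Kodaira type
$\mathrm I_n$. Generic means outside a countable set. Auxiliary letters are
local to each section.

\section{Preliminaries on invariants and elliptic surfaces}\label{sec:prelim}

\subsection{Invariants}\label{sub:inv}
We use the following standard facts~\cite{LT}. The degrees of $G_{29}$, $G_{30}$,
$G_{31}$ are
\[
(4,8,12,20),\qquad(2,12,20,30),\qquad(8,12,20,24).
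\]
Four homogeneous invariants of these degrees with no common zero in
$V\setminus0$ generate $\CM[V]^W$. The group $W'=W\cap\mathrm{SL}(V)$ has index
$2$, and $\CM[V]^{W'}=\CM[V]^W\oplus j\,\CM[V]^W$, where $j$ is the product of
the equations of the $40$, $60$, $60$ mirrors. Thus $\ZC(f)/W'$ is the weighted
hypersurface obtained by expressing $j^2$, modulo $f$, in terms of the other
three fundamental invariants.

Let $x,y,z,t$ be the coordinates of $V$, and put
$(x',y',z',t')=(x+y,x-y,z+t,z-t)$. The group $G_{29}$ is generated by
\[
s_1:t\mapsto-t,\qquad s_2:(y',z')\mapsto(iz',-iy'),\qquad
s_3:x\leftrightarrow y,\qquad s_4:y\leftrightarrow z,
\]
and adjoining $s_5:(x,y)\mapsto(iy,-ix)$ gives $G_{31}$. Put
\begin{gather*}
S=x^4+y^4+z^4+t^4,\qquad D=xyzt,\\
A=x^2y^2+z^2t^2,\qquad B=x^2z^2+y^2t^2,\qquad C=x^2t^2+y^2z^2.
\end{gather*}
Maschke's quartics are
\[
\begin{array}{lll}
\Phi_0=S-6(A+B+C),&\Phi_1=S+6(-A+B+C),&\Phi_2=S+6(A-B+C),\\
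\Phi_3=S+6(A+B-C),&\Phi_4=-2S+24D,&\Phi_5=-2S-24D,
\end{array}
\]
and $X_{\rm Mu}=\ZC(\Phi_0)$.

\begin{lemma}\label{lem:maschke}
We have
\[
F(T):=\prod_{k=0}^5(T-\Phi_k)=(T^3+aT+b)^2+cT+d,
\]
where $(a,b,c,d)$ are fundamental invariants of $G_{31}$ and $(\Phi_0,a,b,c)$
are fundamental invariants of $G_{29}$. Up to a scalar, $j^2$ is the
discriminant of $F$ for $G_{31}$, and that of $F/(T-\Phi_0)$ for $G_{29}$.
\end{lemma}

\begin{proof}
The reflections $s_1,s_3,s_4,s_5$ act on the $\Phi_k$ by the transpositions
$(45)$, $(23)$, $(12)$, $(01)$. If $\Phi'_k=\Phi_k(x',y',z',t')$, substitution
gives
$-4(\Phi_0,\dots,\Phi_5)=(\Phi'_1,\Phi'_0,\Phi'_4,\Phi'_5,\Phi'_2,\Phi'_3)$.
Now $s_2$ exchanges $\Phi_0'$ and $\Phi_3'$ and fixes the other $\Phi'_k$, so it
acts by $(15)$.

The elementary symmetric functions $e_n$ of the $\Phi_k$ are therefore
$G_{31}$-invariant, and $e_1=0$. The invariants of degree $16$ form a line, and
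$F=(T^3-3T+2)^2$ at $(1,0,0,0)$. Hence $e_4=e_2^2/4$, which gives the shape of
$F$. If either quadruple vanishes, then $F=T^6$, so $S=A=B=C=D=0$ and
$x=y=z=t=0$. Finally, the two Vandermonde products change sign under the
generating reflections and have degrees $60$ and $40$.
\end{proof}

\subsection{Elliptic surfaces}\label{sub:ell}
Our reference is~\cite{SS}. Consider an equation
$\eta^2=(\xi-\xi_1)(\xi-\xi_2)(\xi-\xi_3)$ in characteristic other than $2$ and
$3$, near a point of the base with local parameter $w$. After multiplying $\xi$
by a power of $w^2$, the three differences $\xi_k-\xi_l$ have orders
$(\omega,\omega,\omega')$ with $0\le\omega<2$ and $\omega\le\omega'$. We call
this triple the \emph{profile}. The minimal discriminant has order
$4\omega+2\omega'$, and the modular invariant has a pole of order
$2(\omega'-\omega)$. So Tate's table reads
\[
\begin{array}{c|c|c|c|c}
\text{profile}&(0,0,\frac n2)&(1,1,1+\frac n2)&(\frac43,\frac43,\frac43)
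&(\frac53,\frac53,\frac53)\\ \hline
\text{fiber}&\At_{n-1}&\Dt_{n+4}&\Et_6&\Et_8
\end{array}
\]

On an elliptic K3 surface with zero section $O$, let $R$ be the positive
definite root lattice of the reducible fibers. Then $\rho=2+\rk R+\rk\MW$, and
$\Pic$ is spanned by $O$, the fiber components and generators of the
Mordell--Weil group $\MW$. The \emph{height} of a section $Q\ne O$ is minus the
square of its projection orthogonal to $O$ and to the fiber components.
Shioda's formula gives it as
\[
4+2\,Q\cdot O-\sum(\text{local terms}).
\]
A local term is $0$ if $Q$ meets the identity component. Otherwise it has the
form $k(n-k)/n$ for $\At_{n-1}$ and equals $4/3$ for $\Et_6$. For $\Dt_{n+4}$
with $n>0$ and singular point at the origin, it is $1$ or $1+n/4$ according as
$\xi(Q)/w$ reduces to the simple or to the double value among the $\xi_k/w$.
Over $\CM$, the torsion of $\MW$ embeds in the component group of every additive
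fiber.

\begin{lemma}\label{lem:quartic}
Let $\prod_{k=1}^4(v-v_k)\in\CM[u][v]$ be separable, and put
\[
\theta_1=v_1+v_2-v_3-v_4,\quad\theta_2=v_1-v_2+v_3-v_4,\quad
\theta_3=v_1-v_2-v_3+v_4.
\]
The curve $j^2=\prod(v-v_k)$ is birational over $\CM(u)$ to
$\eta^2=\prod(\xi+\theta_k^2)$, which has the section
$P=(0,\theta_1\theta_2\theta_3)$. The differences of the roots are
$\theta_2^2-\theta_3^2=4(v_1-v_2)(v_3-v_4)$ and its permutations. At a finite
value of $u$ where $v_1=v_2$ and $v_3\ne v_4$, the equation is minimal if
$\omega$ needs no rescaling, and $P$ then meets the identity component.
\end{lemma}

\begin{proof}
Translate $v$ so that the quartic is $v^4+pv^2+qv+r$, and substitute
$j=v^2+p/2-\xi/8$. The result is quadratic in $v$, and its discriminant is the
resolvent cubic $\frac1{64}\prod(\xi+\theta_k^2)$. If $v_1=v_2$ and $v_3\ne v_4$,
the singular point of the fiber has $\xi=-(v_3-v_4)^2\ne0$.
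\end{proof}

We write $\Delta=\prod_{k<l}(v_k-v_l)^2\in\CM[u]$. Whenever we apply this lemma,
a minimal equation at each point is obtained by scaling alone. So $P$ keeps the
coordinate $\xi=0$, and $P\cdot O=0$.

\begin{lemma}\label{lem:jump}
In a one-parameter family of minimal Weierstrass equations of K3 surfaces, if
$\rk R$ is larger at some member than at the generic one, then so is $\rho$.
\end{lemma}

\begin{proof}
After base change and simultaneous resolution~\cite{Ar}, the generic Picard
lattice is a primitive sublattice of the special one. If their ranks agree, they
are equal. But $R$ is spanned by the $(-2)$-classes orthogonal to $O$ and to the
fiber.
\end{proof}

\section{The group $G_{29}$}\label{sec:29}

\noindent{\bf Hypothesis.} {\it Throughout this section, $W=G_{29}$.}

\subsection{The K3 surface}
With $Q=x^2+y^2+z^2+t^2$ we have $\partial\Phi_0/\partial x=4x(4x^2-3Q)$. At a
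singular point of $X_{\rm Mu}$, each of the $n$ nonzero coordinates would have
square $3Q/4$, forcing $3n=4$. So $X_{\rm Mu}$ is smooth. The group
$W'\subset\mathrm{SL}(V)$ fixes $\Phi_0$ and thus acts symplectically. Hence
$\Xt^{29}$ is a K3 surface~\cite{Ni1}.

On $X_{\rm Mu}$ we have $F(T)/T=g(T)-v$, where
\[
g(T)=T(T^2+a)^2+\beta T^2,\qquad\beta=2b,\qquad v=-2ab-c.
\]
By Lemma~\ref{lem:maschke}, $X^{29}$ is given by $j^2=\prod(v-v_k)$, where
$v_1,\dots,v_4$ are the \emph{critical values} of $g$. The variables
$a,\beta,v,j$ have weights $2,3,5,10$. Where $a\beta\ne0$, there is a unique
rescaling to
\[
a=\beta=u,\qquad\text{and then }u=a^3/\beta^2.
\]
Lemma~\ref{lem:quartic} now gives an elliptic fibration over the $u$-line, with
a section $P$.

\subsection{An elliptic fibration}

\begin{pro}\label{pro:29}
The singular fibers are $\Et_6+\Dt_6+2\At_2+\At_1$, and $P$ has height $5/3$.
\end{pro}

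\begin{proof}
Near $u=0$ we have $g(u^{1/3}\tau)=u^{5/3}(\tau^5+\tau^2+o(1))$, and
$\tau^5+\tau^2$ has four distinct critical values. So every $v_k-v_l$ has order
$5/3$, and $\ord_0\Delta=20$.

Near $u=\infty$, put $\varepsilon=u^{-1/2}$. Then
$g(u^{1/2}\tau)=u^{5/2}(\tau(\tau^2+1)^2+\varepsilon\tau^2)$. For
$\varepsilon=0$ the critical points are $\pm i$ and $\pm i/\sqrt5$, so
\begin{equation}\label{eq:inf29}
v_1,v_2=u^{5/2}(-\varepsilon+O(\varepsilon^2)),\qquad
v_3,v_4=u^{5/2}(\pm\gamma+O(\varepsilon)),\qquad\gamma\ne0.
\end{equation}
Thus $v_1-v_2=O(u^{3/2})$, and $\deg\Delta\le2(5\cdot\frac52+\frac32)=28$.

We exhibit eight more zeros of $\Delta$. The equations $g'(1)=g''(1)=0$ have the
solutions $a=3\pm2\sqrt6$, $\beta=-10-6a$, and there $g'''(1)\ne0$. So two
critical points merge at $u_\pm=\frac3{16}(-9\pm4\sqrt6)$. Their difference has
order at least $1/2$. The difference of their critical values, which is the
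integral of $g'$ between them, has order at least $3/2$. Next, the identity
\[
T(T^2-15)^2+20T^2-324=(T^2+2T-9)^2(T-4)
\]
shows that two simple critical points have the same value at $u=-135/16$. As
$20+3+3+2=28$, we obtain
\begin{equation}\label{eq:D29}
\Delta=\text{const}\cdot u^{20}(u-u_+)^3(u-u_-)^3(16u+135)^2,
\end{equation}
and all our estimates are sharp.

In particular only one pair of the $v_k$ meets at each of $u_\pm$ and $-135/16$.
These fibers are $2\At_2+\At_1$, and $P$ meets their identity components. At
$u=0$, divide $\xi$ by $u^2$. The profile is $(\frac43,\frac43,\frac43)$ and all
three roots tend to $0$. So the fiber is $\Et_6$, with local term $4/3$. At
infinity, put $w=1/u$ and multiply $\xi$ by $w^6$. By \eqref{eq:inf29} the
profile is $(1,1,2)$, and the $\xi_k/w$ tend to $0,-4\gamma^2,-4\gamma^2$. So
the fiber is $\Dt_6$, with local term $1$. The height of $P$ is $4-\frac43-1$.
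\end{proof}

\subsection{Transcendental lattice}

\begin{proof}[Proof of Theorem~\ref{th29}]
As $\rk R=17$ and $P$ has positive height, $\rho=20$ and $\rk\MW=1$. The torsion
of $\MW$ embeds in $\ZM/3$ and in $(\ZM/2)^2$, so it is trivial. All heights lie
in $\frac16\ZM$, so $P=nQ$ implies $n^2\mid10$. Hence $\MW=\ZM P$, and
\[
\det\Tb=\tfrac53\det R=\tfrac53\cdot3\cdot4\cdot3^2\cdot2=360.
\]
The discriminant forms of $\Tb$ and $\Pic$ are opposite~\cite{Ni2}. The two
lattices $A_2$ are orthogonal to $P$, so they are orthogonal summands of $\Pic$.
Thus the discriminant group contains $(\ZM/3)^2$, and $\Tb$ is $3$ times an even
binary lattice of determinant $40$. This leaves $(6\ 0\ 60)$ and $(12\ 0\ 30)$.

Over $\ZM_5$, the lattice $\Pic$ is the sum of a unimodular lattice and
$(-5/3)$, so $\Tb$ has the Jordan component $(5/3)$. The two candidates have
components $(5\cdot12)$ and $(5\cdot6)$. Modulo $5$, the numbers $1/3$ and $12$
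are nonsquares and $6$ is a square. So $\Tb=(6\ 0\ 60)$.
\end{proof}

\section{The group $G_{30}=\mathrm W(H_4)$}\label{sec:30}

\noindent{\bf Hypothesis.} {\it Throughout this section, $W=G_{30}$.}

\subsection{Equations}
Write $j^2=\delta(f_1,f_2,f_3,f_4)$, of degree $120$. After the substitution
$f_2=-\lambda f_1^6$, every exponent of $f_1$ is divisible by $5$, since $f_3$
and $f_4$ have degrees $20$ and $30$. The variables
$(y_1,y_3,y_4)=(f_1^5,f_3,f_4)$ give the equation in Theorem~\ref{th30}.

The polynomial $\delta$ is squarefree, and we may take it monic of degree $4$ in
$f_4$. Indeed $f_1,f_2,f_3$ vanish at an eigenvector of a Coxeter element for
$e^{2\pi i/30}$, and this vector lies on no mirror.

\begin{lemma}\label{lem:h4}
After an affine change of parameter $\lambda\mapsto\ell$, the chart $f_1=1$ of
$X^{30}_\lambda$ is $j^2=\prod(v-v(b_k))$, where $b_1,\dots,b_4$ are the
solutions of $u(b)=u$ and
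\[
u(b)=3b^4+8b^3+6\ell b^2,\qquad v(b)=2b^6+\tfrac{24}5b^5+3\ell b^4.
\]
Thus $u'(b)=12b(b^2+2b+\ell)$ and $v'(b)=b^2u'(b)$.
\end{lemma}

\begin{proof}
The mirrors are conjugate, so $\delta=0$ is the image of one mirror $H$. Its
stabilizer acts on it as $\mathrm W(H_3)$. The other mirrors cut $H$ in the $15$
mirrors of $\mathrm W(H_3)$ and in the planes orthogonal to the six fivefold and
ten threefold axes. Let $b$ and $c$ be the products of the equations of these
six and ten planes. Together with $a=f_1|_H$, they are the classical fundamental
invariants of $\mathrm W(H_3)$. The six planes are of type $I_2(5)$, that is,
fixed by a dihedral group of order $10$. All planes of this type are
$W$-conjugate.

As $\delta$ is monic in $f_4$, the invariants $f_1,f_2,f_3$ have no common zero
in $H\setminus0$. After scaling them and shifting $\lambda$, we therefore have
on $H$
\[
f_2=b^2+\alpha ac+\alpha'a^3b,\qquad f_3\equiv c^2\pmod a.
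\]
Put $D_k=\partial(f_2,f_k)/\partial(b,c)$. On each of the $16$ planes, the
differentials of the invariants are fixed by a reflection group of rank $2$, so
they span a space of dimension at most $2$. Hence $bc$ divides $D_3$ and $D_4$.
For degree reasons $D_3=4bc$, and $\gamma=D_4/D_3$ is a linear combination of
$c$, $a^2b$ and $a^5$.

Suppose $\alpha=0$. Then $2b+\alpha'a^3$ divides $D_3$, so $f_2=b^2$ on $H$, and
$f_2$ vanishes on every plane of type $I_2(5)$. But a fivefold axis of $H$ lies
in such a plane, and $b$ does not vanish on this axis. So $\alpha\ne0$.

The curve $a=1$, $f_2=-\lambda$ in $H/\mathrm W(H_3)$ is thus a line with
coordinate $b$, on which $-\alpha c=b^2+\alpha'b+\lambda$. Along it,
\[
df_3=4\alpha^{-2}b(b^2+\alpha'b+\lambda)\,db,\qquad
df_4/df_3=\gamma=\gamma_2b^2+\gamma_1b+\gamma_0,
\]
with $\gamma_1,\gamma_2$ independent of $\lambda$.

We claim that $\gamma_1=0$. Let $n$ be the equation in $H$ of one of the six
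planes. Near a general point of this plane, $f_1,f_2$ are coordinates on it. So
$f_3$ and $f_4$ are locally functions of $f_1$, $f_2$ and the two dihedral
invariants, which have degrees $2$ and $5$. Along our curve they are therefore
power series in $n^2$ and $n^5$. Since $df_3$ has a simple zero at $n=0$, the
quotient $df_4/df_3$ has no linear term, as claimed.

For general $\lambda$ and $f_3$, the four solutions $b$ must give the four
distinct roots $f_4$ of $\delta$. This excludes $\gamma_2=0$. It also excludes
$\alpha'=0$, for which $f_3$ and $f_4$ would be even in $b$. Rescale $b$ so that
$\alpha'=2$, and take for $u$ and $v$ suitable affine functions of $f_3$ and of
$f_4-\gamma_0f_3$.
\end{proof}

\subsection{An elliptic fibration}
We apply Lemma~\ref{lem:quartic} with $v_k=v(b_k)$.

\begin{pro}\label{pro:30}
For $\ell$ generic and for $\ell=0$, $1$, $\frac{64}{75}$, $\frac{704}{729}$,
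the singular fibers are those of the five rows of Theorem~\ref{th30}. In each
case $P$ meets the identity component of every finite fiber and has height
$11/4$.
\end{pro}

\begin{proof}
All orders of contact follow from
\begin{equation}\label{eq:slope}
dv_k/du=b_k^2.
\end{equation}
At infinity $b_k=i^k(u/3)^{1/4}-\frac23+O(u^{-1/4})$. Hence
\[
v_k=(-1)^k\kappa u^{3/2}+i^k\kappa'u^{5/4}+O(u),
\]
with $\kappa,\kappa'\ne0$ independent of $\ell$. So $\Delta$ has degree $17$ and
constant leading coefficient. With $w=1/u$, the roots $-w^4\theta_k^2$ have
orders $\frac32,1,\frac32$, and the profile is $(1,1,\frac32)$. The fiber is
$\Dt_5$, with local term $5/4$.

For generic $\ell$ we exhibit three kinds of zeros of $\Delta$.
\begin{itemize}
\item Two of the $b_k$ merge at $b=0$. By \eqref{eq:slope} this gives a zero of
order at least $5$ at $u=0$.
\item Two of them merge at each root $\beta$ of $\beta^2+2\beta+\ell$. This gives
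a zero of order at least $3$ at $p(\beta)=-\beta^3(3\beta+4)$.
\item Let $15m^3+28m^2+16m+3\ell=0$. Substitution shows that the two points
$b=m(1\pm\sqrt{5m+5})$ have the same image $(u,v)$. This gives a zero of order
at least $2$ at $q(m)=-m^3(5m+4)^2(3m+4)$.
\end{itemize}
These six zeros are distinct, because as $\ell\to\infty$ the corresponding values
of $u+3\ell^2$ behave like $3\ell^2$, $8\beta^3$ and $60m^5$. Since
$5+2\cdot3+3\cdot2=17$,
\begin{equation}\label{eq:D30}
\Delta=\text{const}\cdot u^5\prod_\beta(u-p(\beta))^3\prod_m(u-q(m))^2,
\end{equation}
and only one pair of the $v_k$ meets at each zero. This settles the generic case.

By continuity \eqref{eq:D30} holds for all $\ell$. At each of the four special
values, three of the six zeros merge at a point $u_0$.
\[
\begin{array}{c|c|c|c|c|c}
\ell&\beta&m&u_0&b_1,b_2,b_3\text{ at }u_0&\text{profile}\\ \hline
0&0,\,-2&0,\,\frac{-14\pm2\sqrt{-11}}{15}&0&0,0,0&(\frac53,\frac53,\frac53)\\
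1&-1,\,-1&-1,\,\frac{-13\pm\sqrt{-11}}{30}&1&-1,-1,-1&(\frac43,\frac43,\frac43)\\
\frac{64}{75}&-1\pm\frac{\sqrt{33}}{15}&-\frac45,-\frac45,-\frac4{15}&0
&0,0,-\frac85&(1,1,\frac52)\\
\frac{704}{729}&-\frac{32}{27},-\frac{22}{27}&-\frac49,-\frac49,-\frac{44}{45}
&\frac{2^{17}}{3^{11}}&-\frac{32}{27},-\frac{32}{27},\frac8{27}&(1,1,\frac32)
\end{array}
\]
The last column lists the orders of the differences of $v_1,v_2,v_3$, read from
\eqref{eq:slope}. They account for the whole of $\ord_{u_0}\Delta$, so $v_4$
stays apart. The fibers are $\Et_8,\Et_6,\Dt_7,\Dt_5$, and $P$ meets their
identity components.

The other three zeros remain distinct from each other and from $u_0$, so their
fibers do not change. In the first two rows, the two values $q(m)$ are nonzero
rational multiples of $388\pm11\sqrt{-11}$ and of $12307\pm154\sqrt{-11}$. In
the third, $q(-\frac4{15})\ne0$, and the $p(\beta)$ are irrational because
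$p(-1+r)=1-6r^2+8r^3-3r^4$. In the fourth,
$p(-\frac{22}{27})=14\cdot22^3/3^{11}$, and $q(-\frac{44}{45})$ has $5$ in its
denominator. In all cases the height of $P$ is $4-\frac54$.
\end{proof}

\subsection{Transcendental lattices}
At the four special values $\rk R=17$, so $\rho=20$. Generically $\rk R=16$, so
$\rho=19$ by Lemma~\ref{lem:jump}. In all five cases $\rk\MW=1$.

The torsion of $\MW$ embeds in $\ZM/4$. A section of order $2$ has nonzero local
terms only at fibers $\Dt_n$ and $\At_1$. These sum to less than $4$, so its
height could not vanish. All heights lie in $\frac1{60}\ZM$, so $P=nQ$ implies
$n^2\mid165$. Hence $\MW=\ZM P$.

Let $R_0$ be the root lattice of the finite fibers. Then $\Pic$ is the orthogonal
sum of $R_0(-1)$ and of the lattice spanned by $O$, $P$ and the components at
infinity. The latter has determinant $-4\cdot\frac{11}4=-11$, and over
$\ZM_{11}$ it has the component $(-11/4)$. So the discriminant form of $\Tb$ is
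that of $R_0$ plus $\langle\frac1{11}\rangle$. Here
$\langle r_1,r_2,\dots\rangle$ lists the squares of orthogonal generators, taken
modulo $2$ for generators of even order and modulo $1$ for those of odd order.

The forms of $A_1,A_2,A_4,D_5,D_7,E_6$ are cyclic, with values
$\frac12,\frac23,\frac15,\frac54,\frac74,\frac13$. The forms of the lattices in
the theorem are as follows; over $\ZM[\frac12]$ the first two lattices are
$(4\ 0\ 33)$ and $(12\ 0\ 55)$.
\[
\begin{array}{ll@{\qquad}ll}
(4\ 2\ 34):&\langle\frac12,\frac12,\frac23,\frac1{11}\rangle&
(6\ 0\ 132):&\langle\frac32,\frac14,\frac23,\frac23,\frac1{11}\rangle\\
(12\ 6\ 58):&\langle\frac12,\frac12,\frac13,\frac15,\frac1{11}\rangle&
(6\ 0\ 220):&\langle\frac32,\frac74,\frac23,\frac15,\frac1{11}\rangle\\
(-30):&\langle\frac12,\frac23,\frac15\rangle
\end{array}
\]
Replacing generators $g,g'$ by $g+2g',g+g'$ gives
$\langle\frac12,\frac74\rangle\simeq\langle\frac32,\frac14\rangle$ and
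$\langle\frac12,\frac54\rangle\simeq\langle\frac32,\frac74\rangle$. So in each
row $\Tb$ has the signature and discriminant form of the stated lattice, and
thus lies in its genus~\cite[Corollary~1.9.4]{Ni2}.

Each of these genera has one class. The binary lattices are multiples of
primitive forms of discriminant $-4n$ with $n=33,165,22,330$. These are among
Euler's convenient numbers, for which every genus has one
class~\cite[\S3.C]{Cox}. An indefinite ternary lattice of determinant $d$ is
alone in its genus unless $k^3\mid4d$ for a nonsquare positive integer
$k\equiv0,1\pmod4$ \cite[Chapter~15, Theorem~21]{CS}. Here
$4d=-2^5\cdot3^2\cdot5\cdot11$, so there is no such $k$.

\subsection{Singular dodecics}\label{sub:dodecics}
By~\cite{Sa1}, the pencil has exactly four singular members, and each is singular
along a single $W'$-orbit of nodes. At our four values of $\ell$, the profiles
show that the branch curve, and hence the chart $f_1=1$ of $X^{30}_\lambda$, has
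a singularity $E_8$, $E_6$, $D_7$, $D_5$ respectively. Its local fundamental
group has order $N=120,24,20,12$.

Let $z$ be a preimage in $\{f_1=1,\ f_2=-\lambda\}$. If $z$ were a smooth point,
$df_1$ and $df_2$ would be independent there. Then $W_z$ would have rank at most
$2$, and $W'_z$ would be cyclic, which is impossible. So $z$ is a node. The group
$W'_z$ preserves the residue $2$-form, so it acts freely on a punctured
neighbourhood, and $N=2|W'_z|$. The orbit of $[z]$ in $\PM^3$ therefore has
$7200/N=60,300,360,600$ points. This completes the proof of Theorem~\ref{th30}.
\qed

\section{The group $G_{31}$}\label{sec:31}

\noindent{\bf Hypothesis.} {\it Throughout this section, $W=G_{31}$ and
$\lambda\ne0$. We put $\mu=1/\lambda$ and $\nu=6\mu-6$, so that $\nu\ne-6$.}

\subsection{Equations}
In the notation of Lemma~\ref{lem:maschke}, the invariants of~\cite{BS2} are
$f_1=-a/3$, $f_2=b/2$ and $f_3=c/24$. Indeed both triples take the value
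$(1,1,0)$ at $(1,0,0,0)$ and the value $(45,135,1944)$ at $(1,1,1,0)$. So
$X^{31}_\lambda$ is given in $\PM(2,3,6,15)$ by $j^2=\disc F$ with
$c=4\lambda ab$. This has weight $30$, so $a$ occurs only through $a^3$. The
variables $(y_1,y_2,y_4)=(a^3,b,d)$ give the equation in Theorem~\ref{th31}.

Let $r_1,r_2,r_3$ be the roots of $\varphi=r^3+8r^2-ur-\nu$, and put
\[
K=2r^3+8r^2+\nu,\qquad N=r^2-3r-72-3\nu,\qquad M=(r+3)N.
\]

\begin{pro}\label{pro:31}
The surface $X^{31}_\lambda$ is birational to $\eta^2=\prod(\xi-\xi_k)$, where
\begin{equation}\label{eq:31}
\xi_1-\xi_2=(r_1-r_2)^3M(r_3)\quad\text{and cyclically.}
\end{equation}
\end{pro}

\begin{proof}
In the chart $b=\mu$, use the coordinates $\zeta=-4a^3/27$ and $u=6\mu-13-d$. Up
to a numerical factor, the discriminant of $F=(T^3+aT+\mu)^2+4aT+d$ is a
polynomial $G\in\CM[\mu,\zeta,u]$, monic of degree $5$ in $u$.

First let $\mu$ be generic. If $T$ is a double root of $F$, put
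$r=T^3+aT+\mu-1$. This equation and $TF'(T)=0$ are linear in $aT$ and $T^3$.
They give $aT=3(r+1)(r+1-\mu)/(2r)$ and $T^3=-(r+3)(r+1-\mu)/(2r)$. So the curve
$G=0$ is parametrized by
\[
\zeta=\frac{(r+1)^3(r+1-\mu)^2}{r^2(r+3)},\qquad u=r^2+8r-\frac\nu r,
\]
and we have
\[
u'=\frac K{r^2},\qquad\frac{\zeta'}\zeta=\frac K{r(r+1)(r+3)(r+1-\mu)}.
\]
The degrees $5$ and $3$ of $\zeta$ and $u$ are coprime, so the parametrization is
birational and $G$ is cubic in $\zeta$. The only pole of $\zeta$ over a finite
value of $u$ is the simple pole $r=-3$. Hence
$G=\kappa\sigma\prod(\zeta-\zeta(r_k))$, where $\sigma=u+15-\nu/3$ and $\kappa$
is a constant. As $u\to\infty$ the $\zeta(r_k)$ behave like $u,u,u^2/108$, so
$\kappa=-108$. The leading coefficient of $G$ in $\zeta$ is thus $-108\sigma$ for
\emph{every} $\mu$, and $\xi=108\sigma\zeta$ gives a Weierstrass equation over
$\CM[\mu,u]$. It suffices to prove \eqref{eq:31} for generic $\mu$.

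The quotient $(\xi(r_1)-\xi(r_2))/(r_1-r_2)^3$ is symmetric in $r_1,r_2$, so it
is a rational function of $r_3$. It has no pole over a finite $u$. Indeed
$\xi(r)$ is regular there and $\xi'$ vanishes wherever $u'$ does, so at a
ramification point the numerator is odd in $r_1-r_2$ with no linear term. The
quotient is bounded as $r_3\to0$, since $\xi(r)=108u^2+O(r^3)$ for large $r$. As
$r_3\to\infty$ we may take $r_1\to0$ and $r_2\sim-r_3$, and then
$\xi(r_1)\sim u^3\sim r_3^6$. So the quotient is a monic cubic
$r^3+m_2r^2+m_1r+m_0$. It vanishes at $r=-3$, where $\sigma=0$.

The three differences sum to zero. Divided by $(r_1-r_2)(r_2-r_3)(r_3-r_1)$,
this relation reads
\begin{equation}\label{eq:apolar}
3e_3+m_2e_2+m_1e_1+3m_0=0,
\end{equation}
where $(e_1,e_2,e_3)=(-8,-u,\nu)$ are the elementary symmetric functions of the
$r_k$. These conditions force $m_2=0$, $m_1=-81-3\nu$ and $m_0=-216-9\nu$, which
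are the coefficients of $M$.
\end{proof}

\subsection{An elliptic fibration}

\begin{pro}\label{pro:fib31}
The singular fibers of \eqref{eq:31} are those listed in Theorem~\ref{th31}. The
first row applies whenever $\lambda$ is not one of the six listed values.
\end{pro}

\begin{proof}
At infinity take $r_3\to0$ and $r_1,r_2\sim\pm u^{1/2}$, and divide $\xi$ by
$u^4$. The profile is $(1,1,\frac52)$ and the fiber is $\Dt_7$, unless $M(0)=0$.
This happens for $\nu=-24$, where the profile is $(1,1,\frac72)$ and the fiber is
$\Dt_9$.

If $\nu=0$, the $r_k$ are $0$ and $-4\pm\sqrt{16+u}$. Two of them meet to order
$\frac12$ at $u=-16$ and to order $1$ at $u=0$. As $M$ does not vanish at
$0,-4,-8$, these fibers are $\At_2$ and $\At_5$. The roots of $M$ give three
fibers $\At_1$, at $u=-15$ and at two irrational values.

Let $\nu\ne0$. Then $r\mapsto u$ is a triple cover, ramified over the affine line
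at the roots of $K$. In the absence of coincidences, each root of $K$ gives a
fiber $\At_2$ and each nonzero root of $M$ gives a fiber $\At_1$. Two distinct
roots $r_1,r_2$ of $M$ never lie over the same $u$. For if $m$ is the third root
of $M$, then \eqref{eq:apolar} becomes $(r_1-r_2)^2(r_3-m)=0$, whereas
$M\ne\varphi$. The possible coincidences are as follows.
\begin{itemize}
\item $K$ has a multiple root only for $\nu=-512/27$, at $r=-8/3$. This is a
simple root of $M$. The profile is $(\frac43,\frac43,\frac43)$, and $\Et_6$
replaces $2\At_2+\At_1$.
\item $M$ has a multiple root only for $\nu=-18$ and $\nu=-99/4$, at $r=-3$ and
$r=3/2$. It is a double root of $M$ and a simple root of $K$. The profile is
$(1,1,\frac32)$, and $\Dt_5$ replaces $\At_2+2\At_1$.
\item $K$ and $M$ have a common root only in these three cases, because
$N+3K=(r+3)(2r-3)(3r+8)$.
\item It remains to consider $M(r_3)=0$ with $r_1=r_2\ne r_3$. We have
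$(r_1-r_2)^2=(r_3+8)^2-4\nu/r_3$. If $N(r_3)=0$, this equals
$(r_3+6)^2(3r_3+8)/(3r_3)$, which vanishes only in the first case above or for
the excluded value $\nu=-6$. If $r_3=-3$, it vanishes for $\nu=-75/4$. The
profile is then $(0,0,\frac52)$, and $\At_4$ replaces $\At_2+\At_1$.\qedhere
\end{itemize}
\end{proof}

\subsection{Picard numbers}
The fibers give $\rho\ge18$ always, and $\rho\ge19$ at the six special values. We
show that $\rho\ne20$ at those values. Lemma~\ref{lem:jump} then gives $\rho=18$
generically.

Normalize \eqref{eq:31} by $\sum\xi_k=0$, so that its coefficients lie in
$\ZM[\frac16,\nu,u]$. For $\nu\in\ZM[\frac16]$ and a prime $p\ge5$, its reduction
modulo $p$ is still a minimal equation of a K3 surface $Y$. To see this, note that
$M(0)$ and $\nu$ do not both vanish, so $\prod M(r_k)$ is a nonzero polynomial in
$u$ of degree at most $3$. At a finite point where $r_3$ is a simple root, the
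smallest order $\omega$ of a difference therefore satisfies
$2\omega\le\ord M(r_1)M(r_2)\le3$. At a triple root $\omega\le\frac53$, since $M$
is not a cube. At infinity $\omega=1$ as before.

Let $h\in\FM_p$ be the Hasse invariant of $Y$, that is, the coefficient of
$(\xi u)^{p-1}$ in $\prod(\xi-\xi_k)^{(p-1)/2}$.

\begin{lemma}\label{lem:hasse}
Suppose that $\rho(\Xt^{31}_\lambda)=20$ and $h\ne0$, and put $D=\det\Tb$. Then
$\Pic(\Xt^{31}_\lambda)$ has finite index in the geometric Picard lattice of $Y$.
Moreover $(4p^2-t^2)/D$ is a rational square for some integer
$t\equiv\pm h\pmod p$ with $0<t<2p$.
\end{lemma}

\begin{proof}
Summing the quadratic character gives $|Y(\FM_p)|\equiv1+h\pmod p$. So the trace
of Frobenius on $H^2(Y_{\overline\FM_p},\QM_l)$ is congruent to $h$. Some
eigenvalue $\pi$, and with it $\bar\pi=p^2/\pi\ne\pi$, is therefore not $p$ times
a root of unity. Hence $\rho(Y)\le20$. After a finite base change and
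simultaneous resolution~\cite{Ar}, specialization gives the first claim.

The orthogonal complement of the divisor classes is now a plane of determinant
$D$ over $\QM_l$, with eigenvalues $\pi,\bar\pi$. Their sum is an integer
congruent to $h$, and we let $t$ be its absolute value. The eigenlines are the
two isotropic lines, so $\QM_l(\pi)=\QM_l(\sqrt{-D})$ for all $l\ne p$. Thus
$\QM(\pi)=\QM(\sqrt{-D})$.
\end{proof}

We compute $h$ by expanding at infinity. Since
$(r_1-r_2)^2=4u+64-16r_3-3r_3^2$, division by $\varphi$ turns \eqref{eq:31} into
$\xi_1-\xi_2=(r_1-r_2)(\alpha r_3+\beta)$, where
\[
\alpha=u^2-(81+3\nu)u-40\nu-1728,\qquad
\beta=-(35\nu+864)u+9\nu^2-333\nu-13824.
\]
Take $r_3=-\nu/u+O(u^{-3})$. A translation of $\xi$ does not change the
coefficient of $\xi^{p-1}$, so we may replace the cubic by $(\xi-B)(\xi^2-E)$,
with
\begin{align*}
E&=\tfrac14(\xi_1-\xi_2)^2=1296(24+\nu)^2u^3+O(u^2),\\
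B&=\xi_3-\tfrac12(\xi_1+\xi_2)
=\alpha(u-12r_3-\tfrac32r_3^2)+\beta(4+\tfrac32r_3)\\
&=u^3-(81+3\nu)u^2-(168\nu+5184)u+51\nu^2-1008\nu-55296+O(u^{-1}).
\end{align*}
For $p=5$, $h$ is the coefficient of $u^4$ in $B^2-2E$. For $p=7$, it is the
coefficient of $u^6$ in $9BE-B^3$. So
\[
h=-(\nu^2+2)\ \text{ in }\FM_5,\qquad h=-(\nu^3+\nu^2+5)\ \text{ in }\FM_7.
\]
Up to sign, the values are
\[
\begin{array}{c|cccccc}
\nu&-75/4&-99/4&-512/27&0&-24&-18\\ \hline
p=5&2&2&2&2&2&1\\
p=7&1&1&0&2&1&1
\end{array}
\]
If $\rho=20$, Lemma~\ref{lem:hasse} allows only the following squarefree parts
of $D$.
\[
\begin{array}{c|c|c}
&h=\pm1&h=\pm2\\ \hline
p=5&1,\ 11,\ 19,\ 21&1,\ 6,\ 51,\ 91\\
p=7&3,\ 10,\ 33,\ 195&3,\ 13,\ 19,\ 115
\end{array}
\]
For each $\nu$ other than $-512/27$ the two relevant lists are disjoint, so
$\rho=19$.

For $\nu=-512/27$ we use $p=13$ in place of $7$. There $K=2(r+3)(r-6)^2$ and
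$M=(r+3)^2(r-6)$, so $Y$ has fibers $\Et_6+\Dt_7+\Dt_5$. Move $\Et_6$ to
$\infty$ and $\Dt_7$ to $0$, and take the quadratic twist at the two fibers
$\Dt_n$. The Weierstrass invariants $c_4,c_6$ of the twist have degrees at most
$1,2$, do not vanish at $0$, and satisfy $c_4^3\equiv c_6^2\pmod{u^3}$. This
determines them up to scaling. So over $\overline\FM_{13}$, the surface $Y$ is
the twist of $\eta^2=\xi^3+(\xi+4u)^2$ by $u(1-u)$. The Hasse invariant of this
model is the coefficient of $u^6$ in $(1-u)^6(1+6u-u^2+3u^3+5u^4)$, which is $4$.
Hence $h\ne0$. As $E_6+D_7+D_5$ has rank $18$ and determinant $48$,
Lemma~\ref{lem:hasse} shows that $D$ would have squarefree part $3$. This is not
in the list for $p=5$, so again $\rho=19$.

\subsection{Singular icosics}\label{sub:icosics}
The polynomial $F$ splits into linear factors over $\CM[V]$. So its derivative
along any tangent vector of $V$,
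\[
\dot F=2(T^3+aT+b)(\dot aT+\dot b)+\dot cT+\dot d,
\]
is divisible by $\gcd(F,F')$. Take a point of $V$ with $c=4\lambda ab$ and the
following data, where $d$ is determined by the last row.
\[
\begin{array}{c|ccccc}
\lambda&-8/25&-81/175&1&-1/3&-1/2\\ \hline
(a,b)&(-15,10)&(15,-70)&(-9,-18)&(-3,0)&(0,1)\\
\gcd(F,F')&(T-3)^2(T+2)&(T-1)^3&(T-3)^2&T^2-1&T^2
\end{array}
\]
In the first two cases, divisibility imposes three independent conditions, which
force $(\dot a,\dot b,\dot c,\dot d)$ to be a multiple of the Euler vector
$(2a,3b,5c,6d)$. In the other three it gives $\dot F'(3)=0$,
$\dot F(1)=\dot F(-1)$ and $\dot F'(0)=0$ respectively. In every case
$\dot c=4\lambda(\dot ab+a\dot b)$, so the icosic is singular at this point.
By~\cite{Bo} the pencil has exactly five singular members with $\lambda\ne0$.
This completes the proof of Theorem~\ref{th31}.\qed

\end{document}
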